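# $L_h^2$-domains of holomorphy in the class of domains of positive capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pseudoconvex domain in $\mathbb C^n$, bounded or not, which carries a bounded plurisubharmonic function $u$ with $(dd^cu)^n\neq0$ is an $L_h^2$-domain of holomorphy if and only if its complement is nowhere pluripolar. We also determine its $L_h^2$-holomorphic hull. The exponent $n$ in the assumption cannot be lowered.

*Mathematics Subject Classification.* Primary: 32D05, 32A36. Secondary: 32U20.

---

On a bounded pseudoconvex domain, the local size of the complement decides whether square integrable holomorphic functions can be continued. For a domain $D\subset\mathbb C^n$ put
$$
\mathcal S=\mathcal S(D):=\{a\in\partial D:\ U\setminus D\text{ is pluripolar for some open neighborhood $U$ of $a$}\}.
$$

**Theorem 1** (see [Pfl-Zwo 1]). *A bounded pseudoconvex domain $D$ is an $L_h^2$-domain of holomorphy iff $\mathcal S=\emptyset$.*

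*Moreover, let $Q\supset D$ be a bounded domain such that $Q\setminus D$ has measure zero. If every $f\in L_h^2(D)$ extends holomorphically to $Q$, then $Q\setminus D$ is pluripolar.*

The second assertion comes from Lemma 11 of [Pfl-Zwo 1] (see also [Ebe-Tre-Xia]). Irgens [Irg] pointed out that boundedness cannot simply be dropped, since $L_h^2(\mathbb C\times\mathbb D)=\{0\}$ for the unit disc $\mathbb D$. In the plane, however, it is not needed.

**Theorem 2** (see e.g. [Con], Chapter 21.9). *A domain $D\subset\mathbb C$ is an $L_h^2$-domain of holomorphy iff $\mathcal S=\emptyset$. Closed polar sets are removable for $L_h^2$-functions.*

For $n\ge2$, unbounded domains have been treated under symmetry assumptions. Pflug and Zwonek [Pfl-Zwo 2] settled the case of Hartogs domains in $\mathbb C^2$ whose defining subharmonic function is bounded from below. They asked for a description of higher dimensional Hartogs domains, of general unbounded domains, and of $L_h^p$-domains of holomorphy. In particular, they asked whether the conditions $\mathcal S=\emptyset$ and $L_h^2(D)\ne\{0\}$ suffice for a pseudoconvex $D$.

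Later work concentrated on the dimension of $L_h^2(D)$. Balanced domains were studied in [Pfl-Zwo 3]. Gallagher, Harz and Herbort [Gal-Har-Her] obtained infinite dimension from plurisubharmonic functions that are bounded from above and strictly plurisubharmonic near a point. Recently Yuan [Yua] found a pseudoconvex domain in $\mathbb C^2$ with $\dim L_h^2=1$. His domain also answers the last question of [Pfl-Zwo 2] in the negative (Proposition 11), so some further hypothesis is necessary.

We show that a single nondegeneracy condition is enough. It involves no symmetry, growth or boundary regularity. One strictly pseudoconvex boundary point, for instance, already forces the conclusion of Theorem 1 along the whole boundary.

&nbsp;

We say that a connected complex manifold of dimension $n$ has *positive capacity* if it carries a bounded plurisubharmonic function $u$ with $(dd^cu)^n\neq0$. Equivalently, some compact subset has positive Bedford–Taylor capacity. Bounded domains have positive capacity. A planar domain has it exactly when its complement is not polar.

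For a plurisubharmonic function $\varphi\not\equiv-\infty$ on $D$, let $L_h^2(D,\varphi)$ be the Hilbert space of those $f\in\mathcal O(D)$ for which $\int_D|f|^2e^{-\varphi}<\infty$. All integrals without an indicated measure are taken with respect to Lebesgue measure.

Given $\mathcal F\subset\mathcal O(D)$, we call $D$ an *$\mathcal F$-domain of holomorphy* if there are no polydiscs $P\subset Q$ with $P\subset D$ and $Q\not\subset D$ such that $f|_P$ extends holomorphically to $Q$ for all $f\in\mathcal F$. Allowing arbitrary domains instead of polydiscs gives the same notion.

Our main result is the following.

**Theorem 3.** *Let $D\subset\mathbb C^n$ be a pseudoconvex domain of positive capacity.*

(a) *$D$ is an $L_h^2$-domain of holomorphy iff $\mathcal S=\emptyset$. In general, the $L_h^2$-holomorphic hull of $D$ equals $D\cup\mathcal S$.*

(b) *Let $\varphi\not\equiv-\infty$ be plurisubharmonic on $D$, and let $P\subset Q$ be polydiscs with $P\subset D$. If $f|_P$ extends holomorphically to $Q$ for every $f\in L_h^2(D,\varphi)$, then $Q\setminus D$ is pluripolar.*

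The proofs in [Pfl-Zwo 1] and [Pfl-Zwo 2] extend functions from complex lines, which requires a bounded transversal coordinate. Here there may be no nonconstant bounded holomorphic function at all. We replace exact extension by an approximate one, with an exponentially small error. This is possible wherever two bounded plurisubharmonic functions differ on a relatively compact set.

We use the Bedford–Taylor theory [Bed-Tay 1], which is valid on Stein manifolds [Bed]. Two of its facts about bounded plurisubharmonic functions will be needed repeatedly.

- *Balayage* ([Bed-Tay 1], Proposition 9.1). Given $u$ and a relatively compact ball $B$, there is a plurisubharmonic $v\ge u$ with $v=u$ outside $B$ and $(dd^cv)^n=0$ in $B$.
- *Locality* ([Bed-Tay 2]). $(dd^c\max\{u,v\})^n=(dd^cu)^n$ on $\{u>v\}$.

We also use two $L^2$-theorems on a bounded pseudoconvex open set $G\subset\mathbb C^n$ with a plurisubharmonic weight $\Phi$.

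- *Hörmander's theorem* (see [Bło]). Let $\psi$ be smooth and plurisubharmonic. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$, where $H\ge0$ is continuous. Then $\bar\partial g=\alpha$ has a solution with $\int_G|g|^2e^{-\Phi-\psi}\le\int_GHe^{-\Phi-\psi}$, provided the right side is finite.
- *The Ohsawa–Takegoshi theorem* [Ohs-Tak]. Let $L$ be an affine subspace, possibly a point. Every $g\in\mathcal O(G\cap L)$ with $\int_{G\cap L}|g|^2e^{-\Phi}<\infty$ has an extension $f\in\mathcal O(G)$ with $\int_G|f|^2e^{-\Phi}\le C\int_{G\cap L}|g|^2e^{-\Phi}$. The constant $C$ depends only on $n$ and the diameter of $G$.

Finally, let $\psi$ be upper semicontinuous on an open set $G$ on which $\varphi$ is defined. Let $K\subset G$ be compact and let $K'\subset G$ be a compact neighborhood of $K$. The mean value inequality gives, for $g\in\mathcal O(G)$ and $m\in\mathbb N$,
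$$
\max_K|g|\le C\,e^{m\max_{K'}\psi}\Big(\int_G|g|^2e^{-2m\psi-\varphi}\Big)^{1/2}.\tag{1}
$$
Here and below, $C$ and $c$ denote positive constants that do not depend on $m$.

&nbsp;

Four lemmas precede the proof of Theorem 3. Let $Y$ be a Riemann domain over $\mathbb C^n$ and let $B\Subset Y$ be a ball. A *well in $B$* is a pair $(u,v)$ of plurisubharmonic functions on $Y$ such that
$$
-1\le u\le v\le0\ \text{ on }Y,\qquad u=v\ \text{ on }Y\setminus B.
$$
The well *covers* a point $z$ if $u(z)<v(z)$.

**Lemma 4.** *Let $Y$ be a connected Stein Riemann domain of positive capacity and let $B\Subset Y$ be a ball. Then the points of $B$ not covered by any well in $B$ form a pluripolar set.*

*Proof of Lemma 4.* Suppose not. Then there is a nonpluripolar set $E\Subset B$ consisting of such points. Choose a plurisubharmonic function $u_0:Y\to[-1,0]$ and a ball $B_0\Subset Y$ with $\int_{B_0}(dd^cu_0)^n>0$. Exhaust $Y$ by strictly pseudoconvex domains $Y_1\Subset Y_2\Subset\dots$ with $\overline B\cup\overline{B_0}\subset Y_1$.

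Let $h_j$ be the regularized relative extremal function of $E$ in $Y_j$. Then $-1\le h_j\le0$, the function $h_j$ tends to $0$ at $\partial Y_j$, and $(dd^ch_j)^n$ is supported in $\overline E$. The sequence $h_j$ decreases to a plurisubharmonic function $h:Y\to[-1,0]$.

Since $E$ is not pluripolar, $h_1<0$ on $Y_1$. Hence there is a $\theta>0$ such that $h_j\le h_1<-\theta$ on $B_0$ for all $j$. Thus $B_0\subset\{h_j/\theta<u_0\}$, and the comparison principle gives
$$
\theta^n\int_{B_0}(dd^cu_0)^n\le\int_{\overline E}(dd^ch_j)^n .
$$
By the convergence theorem for decreasing sequences, $(dd^ch)^n(\overline E)>0$.

Let $v$ be the balayage of $h$ in $B$. Then $v\neq h$, and $v\le0$ by the maximum principle. So $(h,v)$ is a well in $B$, and the choice of $E$ gives $v=h$ on $E$. Consequently $v=-1$ on $E$ outside a pluripolar set. Removing a pluripolar set from $E$ does not change $h_j$, so $v\le h_j$ for every $j$. Therefore $v=h$, a contradiction. ∎

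From now on $D\subset\mathbb C^n$ is pseudoconvex and $\varphi\not\equiv-\infty$ is plurisubharmonic on $D$.

**Lemma 5.** *Let $u\le v$ be plurisubharmonic functions on $D$ with values in $[-1,0]$. Let $G\subset D$ be an open set containing the closure in $D$ of $\{u<v\}$, and let $\varepsilon>0$. Then there is a constant $C$ with the following property. For every $m\in\mathbb N$ and every $f\in\mathcal O(G)$ with*
$$
\int_G|f|^2e^{-2mv-\varphi}\le1
$$
*there is an $F\in L_h^2(D,\varphi)$ such that*
$$
\int_G|F-f|^2e^{-2mu-\varphi}\le Ce^{4m\varepsilon},\qquad \int_D|F|^2e^{-\varphi}\le Ce^{4m\varepsilon}.\tag{2}
$$

*Proof of Lemma 5.* Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\varepsilon]$ and $\chi=1$ on $[2\varepsilon,\infty)$. Since $e^{-2mu}\le e^{4m\varepsilon}e^{-2mv}$ wherever $v-u\le2\varepsilon$, we have
$$
\int_{G\cap\{v-u\le2\varepsilon\}}|f|^2e^{-2mu-\varphi}\le e^{4m\varepsilon}.\tag{3}
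$$

Let $D'\Subset D$ be a pseudoconvex domain and let $u_\delta,v_\delta$ be the standard regularizations of $u,v$. For small $\delta$ they are defined near $\overline{D'}$, and $\chi_\delta:=\chi(v_\delta-u_\delta)$ vanishes on $D'$ outside a compact subset of $G$. So $\chi_\delta f$, extended by zero, is smooth on $D'$.

The function $\psi:=e^{u_\delta}+e^{v_\delta}$ satisfies $0\le\psi\le2$ and
$$
i\partial\bar\partial\psi\ \ge\ \frac1e\big(i\partial u_\delta\wedge\bar\partial u_\delta+i\partial v_\delta\wedge\bar\partial v_\delta\big)\ \ge\ \frac1{2e}\,i\partial(v_\delta-u_\delta)\wedge\bar\partial(v_\delta-u_\delta).
$$
Apply Hörmander's theorem on $D'$ with
$$
\Phi=2mu+\varphi,\qquad \alpha=f\,\bar\partial\chi_\delta,\qquad H=2e|f|^2\chi'(v_\delta-u_\delta)^2 .
$$
Subtracting the solution from $\chi_\delta f$, we get $F_\delta\in\mathcal O(D')$ with
$$
\int_{D'}|F_\delta-\chi_\delta f|^2e^{-2mu-\varphi}\le2e^3\int_{G\cap D'}|f|^2\chi'(v_\delta-u_\delta)^2e^{-2mu-\varphi}.
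$$

The function $|f|^2e^{-2mu-\varphi}$ is integrable on $G$, because $v-u\le1$. By dominated convergence and (3), the right side tends, as $\delta\to0$, to a number not exceeding $2e^3\max|\chi'|^2e^{4m\varepsilon}$. Now let $\delta\to0$, and then let $D'$ exhaust $D$. Montel's theorem and Fatou's lemma give an $F\in\mathcal O(D)$ with
$$
\int_D|F-\chi(v-u)f|^2e^{-2mu-\varphi}\le Ce^{4m\varepsilon}.
$$
Together with (3) this gives the first inequality in (2). The second follows because $u\le v\le0$. ∎

**Remark.** Controlling the gradient of a cut-off function by the Levi form of a bounded weight is an idea that goes back to Donnelly and Fefferman [Don-Fef]; see [Bło] for its use in Bergman theory. In Lemma 5 the cut-off is a function of the difference $v-u$. This is why neither continuity nor strict plurisubharmonicity is needed. The passage from $L^2$-functions back to plurisubharmonic functions in the next lemma follows Demailly's approximation method [Dem].

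&nbsp;

Let $\hat D$ be the envelope of holomorphy of $D$ with respect to the family $L_h^2(D,\varphi)$. It is a connected Stein Riemann domain over $\mathbb C^n$ that contains $D$ as an open subset (see [Jar-Pfl]). Each $F\in L_h^2(D,\varphi)$ has a continuation $\hat F\in\mathcal O(\hat D)$, and the map $F\mapsto\hat F$ is continuous by the closed graph theorem. Hence the functions given by Lemma 5 satisfy
$$
\max_L|\hat F|\le C_Le^{2m\varepsilon}\qquad\text{for every compact }L\subset\hat D.\tag{4}
$$

**Lemma 6.** *If $D$ has positive capacity, then so does $\hat D$.*

*Proof of Lemma 6.* By balayage there is a well $(u,v)$ on $D$, in some ball, with $u\neq v$. Let $G\Subset D$ be a slightly larger ball. Choose $\varepsilon>0$ with $3\varepsilon<\sup(v-u)$. Choose a function $\gamma(z)=\eta(|z|^2-R^2)$, $\eta>0$, with $-\varepsilon\le\gamma\le0$ on $G$.

Let $\mathcal A_m$ be the set of those $f\in\mathcal O(G)$ for which
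$$
\int_G|f|^2e^{-2m(v+\gamma)-\varphi}\le1 .
$$
As $\gamma\le0$, Lemma 5 applies to each $f\in\mathcal A_m$ and gives a function $F_{f,m}$. On $\hat D$ put
$$
\Psi_m:=\sup_{f\in\mathcal A_m}\frac1m\log|\hat F_{f,m}|,\qquad
\Psi:=\max\Big\{\big(\limsup_{m\to\infty}\Psi_m\big)^*,\,-2\Big\},
$$
where $*$ denotes the upper regularization. By (4), $\Psi$ is plurisubharmonic on $\hat D$ and $-2\le\Psi\le2\varepsilon$. We claim that
$$
\max\{\Psi,u+2\varepsilon\}=\max\{v+\gamma,u+2\varepsilon\}\quad\text{on }G.\tag{5}
$$

Fix $z\in G$. Apply (1) on arbitrarily small balls around $z$, and use (2) and upper semicontinuity. We get
$$
\limsup_{m\to\infty}\ \sup_{f\in\mathcal A_m}\frac1m\log|f(z)|\le(v+\gamma)(z),
$$
$$
\limsup_{m\to\infty}\ \sup_{f\in\mathcal A_m}\frac1m\log|F_{f,m}(z)-f(z)|\le u(z)+2\varepsilon.\tag{6}
$$
Since the right side of (5) is upper semicontinuous, this proves the inequality "$\le$".

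Now suppose that $\varphi(z)>-\infty$ and $(v+\gamma)(z)>u(z)+2\varepsilon$. The Ohsawa–Takegoshi theorem gives $f_m\in\mathcal A_m$ with $|f_m(z)|\ge c\,e^{m(v+\gamma)(z)}$. By (6), $\Psi(z)\ge(v+\gamma)(z)$. Thus (5) holds almost everywhere, and hence everywhere, both sides being plurisubharmonic.

The set $A:=\{z\in G:v+\gamma>u+2\varepsilon\}$ is nonempty. It has positive Lebesgue measure, because an inequality between plurisubharmonic functions that holds almost everywhere holds everywhere. By (5), $A=\{z\in G:\Psi>u+2\varepsilon\}$. Locality and (5) now give
$$
(dd^c\Psi)^n=(dd^c(v+\gamma))^n\ge(dd^c\gamma)^n\quad\text{on }A .
$$
So $(dd^c\Psi)^n\neq0$. ∎

Assume now that $D,\varphi,P,Q$ satisfy the hypotheses of Theorem 3(b). Then $Q$ has a lift $\sigma:Q\to\hat D$ which is the identity on $P$. We use $\sigma$ to regard functions on $\hat D$ as functions on $Q$. The set
$$
W:=\sigma^{-1}(D)
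$$
is a union of components of $D\cap Q$. Thus it is a bounded pseudoconvex open set containing $P$, and $\sigma$ is the identity on it.

Let $T\subset Q$ consist of the points of $W$ where $\varphi=-\infty$, together with the points $z\in Q$ such that $\sigma(z)$ is not covered by any well on $\hat D$ in any ball $\sigma(B)$, $B\Subset Q$. Since $Q$ is a countable union of such balls, Lemmas 4 and 6 show that $T$ is pluripolar.

**Lemma 7.** *Let $\ell$ be a complex line such that $\ell\cap W\neq\emptyset$ and $\ell\cap T$ is polar in $\ell$. Then $\ell\cap(Q\setminus W)$ is polar.*

*Proof of Lemma 7.* Put $\Delta:=\ell\cap Q$ and $\Omega:=\ell\cap W$. Suppose that $\Delta\setminus\Omega$ is not polar. We use the basic properties of thin sets in the plane (see [Arm-Gar], Chapter 7).

*Step I. There is a point $q\in\Delta\setminus T$ at which neither $\Omega$ nor $\Delta\setminus\Omega$ is thin.*

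The points of $\Delta$ at which $\Omega$ is thin and those at which $\Delta\setminus\Omega$ is thin form two disjoint finely open sets. The second set contains $\Omega$. If no $q$ exists, the two sets cover $\Delta\setminus T$. By Fuglede's theorem, a planar domain with a polar set removed is finely connected ([Fug], Theorem 12.2). Hence $\Delta\setminus\Omega$ is thin at all its points outside $T$. The points of a set at which that set is thin form a polar set, so $\Delta\setminus\Omega$ is polar. This contradiction proves the claim.

Note that $q$ is a regular boundary point of $\Omega$.

*Step II. Choice of the data.*

Since $q\notin T$, there is a well $(u,v)$ on $\hat D$, in a ball $\sigma(B)$ with $B\Subset Q$, which covers $q$. Put
$$
8\varepsilon:=v(q)-u(q),\qquad a:=u(q)+3\varepsilon .
$$
Then $a\ge-1$ and $0<2\varepsilon-a\le1$. Choose $r>0$ such that $B(q,2r)\Subset Q$ and $u\le u(q)+\varepsilon$ on $B(q,2r)$. Let $\Delta_r:=\ell\cap B(q,r)$.

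Exhaust $\Omega\cap\Delta_r$ by compact sets. Their regularized relative extremal functions in $\Delta_r$ decrease to a subharmonic function equal to $-1$ on $\Omega\cap\Delta_r$. As $\Omega$ is not thin at $q$, this function equals $-1$ at $q$ too. By upper semicontinuity, there are a compact set $K\subset\Omega\cap\Delta_r$ and a neighborhood $N\subset\Delta_r$ of $q$ with the following property.

> $(\ast)$ If $s\le0$ is subharmonic on $\Delta_r$ and $s\le-1$ on $K$, then $s\le-1+\varepsilon$ on $N$.

The Perron solution on $\Omega$ with boundary values $|\zeta-q|$ is positive, and it tends to $0$ at the regular point $q$. A suitable negative multiple of it is a harmonic function $b<0$ on $\Omega$ which tends to $0$ at $q$ and satisfies $b\le-1$ on a compact neighborhood $K'\subset\Omega$ of $K$. In particular,
$$
v+b\le a\quad\text{on }K'.\tag{7}
$$
The set $\Omega\setminus T$ is not thin at $q$, so the upper limit of $v$ at $q$ along this set equals $v(q)$. We may therefore fix $z_0\in(\Omega\cap N)\setminus T$ with
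$$
(v+b)(z_0)>v(q)-2\varepsilon=a+3\varepsilon .
$$

*Step III. The contradiction.*

Apply the Ohsawa–Takegoshi theorem twice. First extend from $z_0$ to $\Omega$ with the weight $2m(v+b)+\varphi$. Then extend from $\Omega$ to $W$ with the weight $2mv+\varphi$, using $b<0$. After normalizing, we obtain $f_m\in\mathcal O(W)$ with
$$
|f_m(z_0)|\ge c\,e^{m(a+3\varepsilon)},\qquad
\int_\Omega|f_m|^2e^{-2m(v+b)-\varphi}\le C,\qquad
\int_W|f_m|^2e^{-2mv-\varphi}\le1.\tag{8}
$$
By (7) and by (1) on the line $\ell$, we have $|f_m|\le Ce^{ma}$ on $K$.

The closure in $D$ of $\{z\in D:u<v\}$ lies in $\sigma(\overline B)\cap D\subset W$. So Lemma 5 applies with $G=W$ and gives $F_m\in L_h^2(D,\varphi)$. Apply (1) with $\psi=u$, using a compact neighborhood of $K\cup\{z_0\}$ inside $W\cap B(q,2r)$. By (2),
$$
|F_m-f_m|\le Ce^{m(u(q)+\varepsilon)}e^{2m\varepsilon}=Ce^{ma}\quad\text{on }K\cup\{z_0\}.\tag{9}
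$$
Together with (4), this gives a constant $C_1$ such that
$$
|\hat F_m|\le C_1e^{ma}\ \text{ on }K,\qquad|\hat F_m|\le C_1e^{2m\varepsilon}\ \text{ on }\Delta_r .
$$
Apply $(\ast)$ to
$$
s:=\frac{\frac1m\log(|\hat F_m|/C_1)-2\varepsilon}{2\varepsilon-a}.
$$
Since $2\varepsilon-a\le1$, we get $|F_m(z_0)|\le C_1e^{m(a+\varepsilon)}$. By (9), $|f_m(z_0)|\le Ce^{m(a+\varepsilon)}$. For large $m$ this contradicts (8). ∎

*Proof of Theorem 3.* We begin with (b). By Josefson's theorem, $T$ lies in the $-\infty$ set of a plurisubharmonic function on $\mathbb C^n$ that is not identically $-\infty$. Hence almost every line parallel to a given coordinate axis meets $T$ in a polar set. By Lemma 7, almost every such line that meets $W$ meets $Q\setminus W$ in a polar set.

Write $P=P_1\times\dots\times P_n$ and $Q=Q_1\times\dots\times Q_n$. We show by induction on $k$ that $W$ has full measure in
$$
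Q_1\times\dots\times Q_k\times P_{k+1}\times\dots\times P_n .
$$
For $k=0$ this is clear. If it holds for some $k<n$, then almost every line in the $z_{k+1}$-direction through this product meets $W$. Almost every such line therefore meets $Q\setminus W$ in a set of area zero, which gives the assertion for $k+1$.

Thus $Q\setminus W$ has measure zero, and almost every line parallel to a coordinate axis meets it in a polar set. Let $f\in L_h^2(W)$ and regard it as an element of $L^2(Q)$. By Fubini's theorem and Theorem 2, $f$ extends holomorphically along almost every such line. Hence $\partial f/\partial\bar z_k=0$ on $Q$ in the sense of distributions for all $k$, and $f$ extends holomorphically to $Q$.

This applies in particular to the characteristic functions of the components of $W$, so $W$ is connected. By Theorem 1, $Q\setminus W$ is pluripolar. So is its subset $Q\setminus D$.

Now we prove (a). The set $D^*:=D\cup\mathcal S$ is a domain, and $\mathcal S$ is a relatively closed pluripolar subset of it. Such sets are removable for $L_h^2$-functions, so $L_h^2(D)=L_h^2(D^*)|_D$.

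Suppose that all these functions extend from a polydisc $P\subset D^*$ to a polydisc $Q\supset P$. After shrinking $P$ we may assume that $P\subset D$. By (b) with $\varphi=0$, the set $Q\setminus D$ is pluripolar, so $Q\subset D^*$. Hence $D^*$ is an $L_h^2$-domain of holomorphy, and it is the hull of $D$. It coincides with $D$ iff $\mathcal S=\emptyset$. ∎

The freedom to choose the weight in Theorem 3(b) lets us pass to other exponents. For bounded domains, the case $p<2$ is due to Ning, Zhang and Zhou [Nin-Zha-Zho].

**Corollary 8.** *A pseudoconvex domain $D$ of positive capacity with $\mathcal S=\emptyset$ is an $L_h^p$-domain of holomorphy for every $p\in(0,2]$.*

*Proof.* Since $\mathbb C^n$ does not have positive capacity, $D\ne\mathbb C^n$. So Theorem 3(a) provides a nonzero $F\in L_h^2(D)$. For $p<2$ put $\varphi:=\frac{2-p}{p}\log|F|^2$. By Hölder's inequality,
$$
\int_D|f|^p\le\Big(\int_D|f|^2e^{-\varphi}\Big)^{p/2}\Big(\int_D|F|^2\Big)^{1-p/2}.
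$$
Thus $L_h^2(D,\varphi)\subset L_h^p(D)$, and Theorem 3(b) applies. ∎

The hypothesis of Theorem 3 can often be checked near a single point.

**Corollary 9.** *The conclusions of Theorem 3 hold for a pseudoconvex domain $D$ in each of the following cases.*

(a) *There are $n$ bounded holomorphic functions on $D$ whose Jacobian does not vanish identically.*

(b) *There are a bounded open set $V\subset D$ and a plurisubharmonic function $\gamma$ on $V$ such that $\sup_V\gamma=0$ and $\limsup\gamma\le-1$ at every point of $D\cap\partial V$.*

*Condition* (b) *holds if $\partial D$ has at least one strictly pseudoconvex point. In particular, a pseudoconvex domain in $\mathbb C^2$ with $\mathcal C^2$-smooth boundary can fail to be an $L_h^2$-domain of holomorphy only if its whole boundary is Levi flat.*

*Proof.* In case (a), take the sum of the squared moduli of the given functions.

In case (b), choose $\eta>0$ with $\eta|z|^2\le\frac14$ on $V$. Put $u:=\max\{\gamma+\eta|z|^2,-\frac12\}$ on $V$ and $u:=-\frac12$ on $D\setminus V$. This function is bounded and plurisubharmonic on $D$, and it does not change if $\gamma$ is replaced by $\max\{\gamma,-1\}$. By locality, $(dd^cu)^n\ge\eta^n(dd^c|z|^2)^n$ on $\{u>-\frac12\}$, which is a set of positive measure.

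At a strictly pseudoconvex point, take for $V$ the intersection of $D$ with a small ball, and for $\gamma$ a multiple of the real part of the Levi polynomial. Finally, $\mathcal S=\emptyset$ when the boundary is smooth. ∎

Next consider a pseudoconvex domain $D\subset\mathbb C^n$, a plurisubharmonic function $\rho\not\equiv-\infty$ on $D$, and the Hartogs domain
$$
G_{D,\rho}:=\{(z,w)\in D\times\mathbb C:|w|<e^{-\rho(z)}\}.
$$

**Corollary 10.** *Assume one of the following.*

(a) *$D$ has positive capacity.*

(b) *There is a ball in $D$ on which $\rho$ is bounded and $(dd^c\rho)^n\ne0$.*

(c) *$\rho$ is bounded from below and $(dd^ce^{2\rho})^n\neq0$.*

*Then $G_{D,\rho}$ is an $L_h^2$-domain of holomorphy iff $\limsup_{D\ni z\to z_0}\rho(z)=\infty$ for every $z_0\in\mathcal S(D)$.*

No lower bound on $\rho$ is required in (a) and (b). For $n=1$, condition (c) holds for every nonconstant $\rho$ that is bounded from below. So we recover the main theorem of [Pfl-Zwo 2], apart from the case where $\rho$ is constant and $\mathbb C\setminus D$ is polar, in which the Bergman space is trivial.

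*Proof.* The function $U:=|w|^2e^{2\rho(z)}$ is bounded and plurisubharmonic on $G_{D,\rho}$. In case (a), let $u_0$ be a bounded plurisubharmonic function on $D$ with $(dd^cu_0)^n\ne0$. In the three cases we have, respectively,
$$
\begin{aligned}
(dd^c(u_0+U))^{n+1}&\ge(dd^cu_0)^n\wedge dd^cU=e^{2\rho}(dd^cu_0)^n\wedge dd^c|w|^2,\\
(dd^cU)^{n+1}&=c_nU^ne^{2\rho}(dd^c\rho)^n\wedge dd^c|w|^2\quad\text{over the ball, with }c_n>0,\\
(dd^c(U+|w|^2))^{n+1}&\ge(dd^cU)^n\wedge dd^c|w|^2=|w|^{2n}(dd^ce^{2\rho})^n\wedge dd^c|w|^2 .
\end{aligned}
$$
The equalities are direct computations for smooth $\rho$, and they follow in general by decreasing regularization. All three measures are nonzero on $G_{D,\rho}$. In the first case we use that $(dd^cu_0)^n$ puts no mass on $\{\rho=-\infty\}$. In the third case $|w|^2$ is bounded. So $G_{D,\rho}$ has positive capacity, and it remains to decide when $\mathcal S(G_{D,\rho})$ is empty.

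If $z_0\in\mathcal S(D)$ and $\rho$ is bounded from above near $z_0$, then $(z_0,0)\in\mathcal S(G_{D,\rho})$.

Conversely, let $(z_0,w_0)\in\mathcal S(G_{D,\rho})$. Choose a neighborhood $V_1\times V_2$ of this point such that $(V_1\times V_2)\setminus G_{D,\rho}$ is pluripolar, and choose $t>|w_0|$ such that $V_2$ meets $\{|w|>t\}$. Then both $V_1\setminus D$ and $\{z\in V_1\cap D:\rho(z)\ge-\log t\}$ are pluripolar. Hence $\rho\le-\log t$ on $V_1\cap D$. Since $(z_0,w_0)\notin G_{D,\rho}$, this forces $z_0\notin D$. So $z_0\in\mathcal S(D)$, and $\rho$ is bounded from above near $z_0$. ∎

**Remark.** Theorem 3 does not describe all pseudoconvex $L_h^2$-domains of holomorphy. It reduces that problem to the domains on which every bounded plurisubharmonic function is maximal, and this case remains open.

Some of those domains are $L_h^2$-domains of holomorphy. An example is $D=\{|z_1^3+z_2^3|<1\}$. Its bounded plurisubharmonic functions are constant on the level curves of $z_1^3+z_2^3$, so its capacity is zero. But $D$ has finite volume, so $g(z_1^3+z_2^3)\in L_h^2(D)$ for every bounded $g\in\mathcal O(\mathbb D)$, and $g$ may be chosen to have the unit circle as its natural boundary.

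Our method also leaves open whether, under the assumptions of Theorem 3, the Bergman kernel is unbounded near every point of $\partial D\setminus\mathcal S$.

&nbsp;

We close by showing that Theorem 3 fails as soon as the rank in its hypothesis is lowered by one. The underlying domain is Yuan's.

**Proposition 11.** *For every $n\ge2$ there is a pseudoconvex domain $D\subset\mathbb C^n$ which is not an $L_h^2$-domain of holomorphy, although $\mathcal S=\emptyset$, $L_h^2(D)\ne\{0\}$, and $D$ carries a bounded smooth plurisubharmonic function $u$ with $(dd^cu)^{n-1}\ne0$. For $n\ge3$ one can have $\dim L_h^2(D)=\infty$.*

*Proof.* We recall the construction in [Yua]. Let $X$ be the once punctured square elliptic curve and $\omega$ its standard holomorphic one-form. By [For-Wol], there is a biholomorphism $\iota$ of $X\times\mathbb C$ onto a Runge domain $R\subset\mathbb C^2$. Yuan gives a harmonic function $\psi$ on $X$ such that, with $s(x,t):=\log|t|+\psi(x)$, the domain
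$$
\Omega:=\iota(\{0<s<\log2\})
$$
is pseudoconvex and $L_h^2(\Omega)=\mathbb Cf_0$, where $\iota^*(f_0\,dz_1\wedge dz_2)=\omega\wedge dt/t$.

The function $f_0$ extends to $\iota(X\times\mathbb C^*)$, so $\Omega$ is not an $L_h^2$-domain of holomorphy.

We check that $\mathcal S(\Omega)=\emptyset$. The points of $\partial\Omega\cap R$ are limits of exterior points, so they do not belong to $\mathcal S(\Omega)$. Suppose that $a\in\mathcal S(\Omega)\setminus R$. Near $a$, a suitable line through $a$ meets the complement of $\Omega$ in a polar set. This line then contains a circle centered at $a$ that lies in $\Omega$. A pseudoconvex Runge domain contains the polynomial hulls of its compact subsets, so $a\in R$, a contradiction.

Now put $D:=\Omega\times\mathbb D^{n-2}$ and $u:=e^{s}\circ\iota^{-1}+|z_3|^2+\dots+|z_n|^2$. Then $\mathcal S(D)=\emptyset$ and $(dd^cu)^{n-1}\neq0$. Moreover, $L_h^2(D)=f_0\cdot L_h^2(\mathbb D^{n-2})$, and all these functions extend to $\iota(X\times\mathbb C^*)\times\mathbb D^{n-2}$. ∎

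## References

[Arm-Gar] D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[Bed] E. Bedford, *The operator $(dd^c)^n$ on complex spaces*, Séminaire Lelong–Skoda 1980/81, Lecture Notes in Math. 919, Springer, 1982, 294–323.

[Bed-Tay 1] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[Bed-Tay 2] E. Bedford, B. A. Taylor, *Fine topology, Šilov boundary, and $(dd^c)^n$*, J. Funct. Anal. 72 (1987), 225–251.

[Bło] Z. Błocki, *Cauchy–Riemann meet Monge–Ampère*, Bull. Math. Sci. 4 (2014), 433–480.

[Con] J. B. Conway, *Functions of One Complex Variable II*, Springer, 1995.

[Dem] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.

[Don-Fef] H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983), 593–618.

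[Ebe-Tre-Xia] P. Ebenfelt, J. N. Treuer, M. Xiao, *Domains with Bergman metrics of constant curvature and Bergman-negligible subsets*, arXiv:2502.15089.

[For-Wol] F. Forstnerič, E. F. Wold, *Runge tubes in Stein manifolds with the density property*, Proc. Amer. Math. Soc. 148 (2020), 569–575.

[Fug] B. Fuglede, *Finely Harmonic Functions*, Lecture Notes in Math. 289, Springer, 1972.

[Gal-Har-Her] A.-K. Gallagher, T. Harz, G. Herbort, *On the dimension of the Bergman space for some unbounded domains*, J. Geom. Anal. 27 (2017), 1435–1444.

[Irg] M. A. S. Irgens, *Continuation of $L^2$-holomorphic functions*, Math. Z. 247 (2004), 611–617.

[Jar-Pfl] M. Jarnicki, P. Pflug, *Extension of Holomorphic Functions*, de Gruyter, 2000.

[Nin-Zha-Zho] J. Ning, H. Zhang, X. Zhou, *On $p$-Bergman kernel for bounded domains in $\mathbb C^n$*, Comm. Anal. Geom. 24 (2016), 887–900.

[Ohs-Tak] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.

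[Pfl-Zwo 1] P. Pflug, W. Zwonek, *$L_h^2$-domains of holomorphy and the Bergman kernel*, Studia Math. 151 (2002), 99–108.

[Pfl-Zwo 2] P. Pflug, W. Zwonek, *$L_h^2$-domains of holomorphy in the class of unbounded Hartogs domains*, Illinois J. Math. 51 (2007), 617–624.

[Pfl-Zwo 3] P. Pflug, W. Zwonek, *$L_h^2$-functions in unbounded balanced domains*, J. Geom. Anal. 27 (2017), 2118–2130.

[Yua] Y. Yuan, *Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces*, arXiv:2610.21749.
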